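\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Weyl group actions for coloured graphs]{Weyl group actions on the multiplicative quiver varieties of arbitrary coloured graphs}
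\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch attached multiplicative quiver varieties to coloured graphs, and proved that simple reflections give symplectic isomorphisms between their stable loci when the graph is a simply-laced supernova graph. This leaves open whether other coloured graphs have such isomorphisms, and whether the isomorphisms obey the relations of the Weyl group. We answer both questions affirmatively. Any number of colours is allowed, each colour may be any fission graph (so multiple edges, or poles of any order, may occur), and the isomorphisms are defined on the whole moduli space for any stability parameter. The one remaining hypothesis, on the parameters at the reflecting node, is necessary, and we describe what survives without it.
\end{abstract}

\maketitle

\section{Introduction}

The Weyl group of a graph permutes its Nakajima quiver varieties. This statement has two halves: each simple reflection gives an isomorphism between two quiver varieties, and these isomorphisms obey the Coxeter relations. Both halves are known for every graph without edge loops \cite{CBH,Lu,Ma,Na}.

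Less is known on the multiplicative side. Crawley-Boevey and Shaw \cite{CBS} built reflection functors for multiplicative preprojective algebras out of middle convolution \cite{Katz,DR}, and Yamakawa \cite[\S5]{Ya} showed that they give isomorphisms of varieties. Boalch \cite{B15} then placed these \emph{classical} multiplicative quiver varieties in a much larger family. His building blocks are spaces of Stokes data, each encoded by a \emph{fission graph}. A graph assembled from such pieces is a \emph{coloured graph}, and the classical case is the one where every piece is a single edge. The varieties do depend on the colouring, and in general it is the non-classical colourings that give wild character varieties.

The main theorem of that paper \cite[Theorems 1.4, 10.1]{B15} provides symplectic reflection isomorphisms between the stable loci for \emph{simply-laced supernova graphs}. Such a graph consists of one fission graph without multiple edges, with legs attached. The proof reads the graph as a wild character variety in several ways, and rests on an identity of two-forms checked by computer. The Coxeter relations are not considered there. Pieces with multiple edges are proposed in \cite[Remark 5.4]{B15}; see also \cite{B24}. On the de Rham side, middle convolution is available for poles of any order \cite{Ar}, and is related to the reflection functors of additive quiver varieties \cite{Hi}.

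Our aim is to prove both halves of the statement for all coloured graphs. To our knowledge the second half is new even for general quivers with the classical colouring.

\subsection{Statement of main results}

Let $\Ga$ be a coloured graph with nodes $I$, whose pieces are arbitrary fission graphs (see \S\ref{s:mqv}). Let $n_{ik}$ be the number of edges joining $i$ and $k$. The root lattice $\Z^I=\bigoplus\Z\eps_i$ has the form $(\eps_i,\eps_k)=2\delta_{ik}-n_{ik}$, and the Weyl group $W$ is generated by the reflections $s_i(\alpha)=\alpha-(\alpha,\eps_i)\eps_i$. It acts on parameters $q\in(\C^*)^I$ and $\theta\in\mathbb Q^I$ by
\[
(wq)^{w\alpha}=q^\alpha,\qquad (w\theta)\cdot(w\alpha)=\theta\cdot\alpha ,
\]
where $q^\alpha=\prod q_i^{\alpha_i}$. For $d\in\Z^I$ with $\theta\cdot d=0$ there is a multiplicative quiver variety $\cM(q,\theta,d)$, with a smooth symplectic open subset $\cM^{st}(q,\theta,d)$ of stable points. Both are empty if $d$ has a negative entry. Call a real root $\alpha$ \emph{singular} for $(q,\theta)$ if $q^\alpha=1$ and $\theta\cdot\alpha=0$.

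\begin{thm}\label{t:refl}
Let $\Ga$ be any coloured graph and $i$ any node. If $\eps_i$ is not singular, there is an explicit isomorphism
\[
\Phi_i:\cM(q,\theta,d)\longrightarrow\cM(s_iq,s_i\theta,s_id),
\]
and it restricts to a symplectic isomorphism of the stable loci.
\end{thm}

Call $w\in W$ \emph{admissible} for $(q,\theta)$ if no positive root $\alpha$ with $w\alpha<0$ is singular.

\begin{thm}\label{t:action}
For each admissible $w$ there is an isomorphism
\[
\Phi_w:\cM(q,\theta,d)\longrightarrow\cM(wq,w\theta,wd),
\]
symplectic on the stable loci, with $\Phi_1=\mathrm{id}$ and $\Phi_{s_i}=\Phi_i$. If $w'$ is admissible for $(wq,w\theta)$, then $w'w$ is admissible for $(q,\theta)$ and $\Phi_{w'w}=\Phi_{w'}\Phi_w$. In particular the whole of $W$ acts on the multiplicative quiver varieties whose parameters have no singular roots.
\end{thm}

At singular parameters the reflection isomorphism fails in general. The action nevertheless extends once each variety is replaced by the limit of the nearby ones. To state this, take $\theta=0$ and let $\cM(d)$ be the reduced affine variety formed by all the $\cM(q,0,d)$ as $q$ varies. Let $\cM^\flat(d)\subset\cM(d)$ be the Zariski closure of the union of the fibres over parameters with no singular roots.

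\begin{thm}\label{t:singular}
\textup{1)} If $\eps_i$ is singular and $s_id\ne d$, then at most one of $\cM^{st}(q,\theta,d)$ and $\cM^{st}(s_iq,s_i\theta,s_id)$ is nonempty.

\textup{2)} The maps $\Phi_w$ extend to isomorphisms $\cM^\flat(d)\to\cM^\flat(wd)$ covering $q\mapsto wq$, for all $w\in W$, and these form an action of $W$. If $(d,d)\le0$ then $\cM^\flat(d)$ contains $\cM^{st}(q,0,d)$ for every $q$.
\end{thm}

The isomorphisms come from functors. As a result Boalch's fission algebras $\cF^q$ and $\cF^{s_iq}$ are Morita equivalent when $q_i\ne1$ (Corollary \ref{c:morita}). For arbitrary $q$ there are left exact reflection functors obeying the braid relations (Proposition \ref{p:braid}).

We fix throughout the orderings needed to define the varieties, and do not compare the isomorphisms obtained from different orderings. Twisted irregular types and hyperk\"ahler metrics are not treated.

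\subsection{Simple example}\label{s:example}

Take two nodes $i,k$ joined by $n$ edges of one colour. For $n\ge2$ this case is covered by neither \cite{CBS} nor \cite{B15}. A representation consists of maps $a_1,\dots,a_{2n}$, the odd ones from $V_i$ to $V_k$ and the even ones in the other direction. The moment map is given by Euler continuants \cite{B18,FF}. The reflection at $i$ keeps $V_k$ and changes the products of two arrows by the rule
\[
\delta+a'_{2r-1}a'_{2s}=q_i^{\,e}\,(\delta+a_{2r-1}a_{2s}),\qquad
e=\begin{cases}r-s&\text{if }r>s,\\ r-s-1&\text{if }r\le s,\end{cases}
\]
where $\delta=1$ if $r-s\in\{0,1\}$ and $\delta=0$ otherwise.

Let $n=3$ and $q=(\kappa,\kappa^{-1})$, with $\kappa$ not a root of unity. Reflecting alternately gives the dimension vectors $(1,1),(2,1),(2,5),(13,5),\dots$. Thus one symplectic fourfold is a wild character variety, for connections with a single pole of order five, in each of the ranks $2,3,7,18,\dots$.

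\medskip

The article is arranged as follows. In \S\ref{s:mqv} each colour is rewritten as a positive braid. The central calculation is in \S\ref{s:linalg}, where the braids are cut along one strand to produce the reflection functors. Section \ref{s:refl} passes to moduli spaces. In \S\ref{s:form} the two-form is expressed through the moment map alone, so that its invariance needs no further calculation. The relations are proved in \S\ref{s:weyl} by framing every node, and \S\ref{s:singular} treats singular parameters.

\section{Multiplicative quiver varieties}\label{s:mqv}

\subsection{Coloured graphs}

We use quasi-Hamiltonian spaces \cite{AMM} with the conventions of \cite[\S4]{B15} and the trace form. For functions with values in invertible matrices, put
\[
(F|G)=\Tr(F^{-1}dF\wedge dG\,G^{-1}),\qquad
(F_1|\cdots|F_n)=\sum_{j<n}(F_j|F_{j+1}\cdots F_n).
\]
Fusion multiplies two moment maps $\mu_1,\mu_2$ and subtracts $\frac12(\mu_1|\mu_2)$ from the two-form.

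Let $(p_k)_{k\in K}$ be finitely many distinct polynomials without constant term. The \emph{level} of a pair $k\ne l$ is $\deg(p_k-p_l)$. The \emph{fission graph} has nodes $K$, and $n-1$ edges between each pair of level $n$. Choose a total order on $K$ such that, for every $n$, the classes of the relation $\deg(p_k-p_l)\le n$ are intervals. We call these the $n$-classes.

For $V=\bigoplus_K V_k$ let $H=\prod\GL(V_k)$. Let $U_+$ and $U_-$ be the block unitriangular groups whose off-diagonal blocks $V_l\to V_k$ have $k<l$ and $k>l$ respectively. Let $U^n_\pm\subset U_\pm$ be the subgroups using only pairs of level $n$, and let $r$ be the largest level. The space of Stokes data is
\begin{equation}\label{e:stokes}
\cB(V)=\bigl\{\,h\,(S^1_2S^1_1)(S^2_4\cdots S^2_1)\cdots(S^r_{2r}\cdots S^r_1)=1\,\bigr\},
\end{equation}
where $h\in H$, $S^n_{\rm odd}\in U^n_+$ and $S^n_{\rm even}\in U^n_-$. It is obtained by gluing one fission space for each level and reducing by $\GL(V)$. By \cite[Theorem 3.1, equation (9), Proposition 7.12]{B14} it is a quasi-Hamiltonian $H$-space, with moment map $h^{-1}$ and two-form
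\begin{equation}\label{e:omega}
-\tfrac12\,(h|S^1_2|S^1_1|\cdots|S^r_1).
\end{equation}
(With its framing $C$ set to $1$, each fission space contributes the bracket of its own word. These brackets add up to \eqref{e:omega}, because $(F|GG')+(G|G')=(F|G)+(FG|G')$ and $(F|F^{-1})=0$.)

\begin{defn}
A \emph{coloured graph} $\Ga$ is a finite graph whose edges are partitioned into colours $c$, the edges of colour $c$ forming a fission graph on a subset $I_c\subset I$. We fix an order as above on each $I_c$, and for each node an order on the colours containing it.
\end{defn}

For an $I$-graded space $V$, the quasi-Hamiltonian space $\Rep^*(\Ga,V)$ is the product over the colours of the spaces \eqref{e:stokes}, fused at each node. Write $g_c=(g_{c,k})$ for the moment map of colour $c$. If the colours at $k$ are $c_1<\dots<c_n$, the moment map at $k$ is
\[
\mu_k=g_{c_n,k}\cdots g_{c_1,k}.
\]
Denote the two-form by $\omega$. When all levels are at most two, these are the spaces of \cite[Proposition 5.3, Corollary 5.7]{B15}.

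\subsection{Wiring diagrams}

It is well known that Stokes data can be described by positive braids; see for example \cite{STWZ}. We need the following explicit version.

A \emph{wiring diagram} on $K$ is a sequence of total orders $<_0,\dots,<_N$ in which each order is obtained from the previous one by exchanging two neighbours, and $<_N$ equals $<_0$. We write $<$ for $<_0$, and call the elements of $K$ \emph{strands}. At the $m$th \emph{crossing} one strand $t(m)$ goes down and one strand $h(m)$ goes up. Regard the crossing as an arrow from $t(m)$ to $h(m)$. The arrows between two strands alternate in direction, so they form the double of a graph.

A \emph{representation} is a $K$-graded space $V$ with maps $a_m:V_{t(m)}\to V_{h(m)}$. It is \emph{invertible}, with \emph{Gauss factor} $g$, if
\begin{equation}\label{e:gauss}
v:=(1+a_N)\cdots(1+a_1)=w_+\,g\,w_-,\qquad w_\pm\in U_\pm,\quad g\in H.
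\end{equation}
The factorisation is unique. It exists exactly when the corner $v_{TT}$ is invertible for each final segment $T$ of $K$. In finite dimensions this condition passes to subrepresentations and quotients, with the induced Gauss factor.

\begin{prop}\label{p:wiring}
Each ordered fission graph is the graph of a wiring diagram whose space of invertible representations on $V$ is $H$-equivariantly isomorphic to $\cB(V)$, with $g=h^{-1}$. The same formulae apply to matrices over any associative $\C$-algebra.
\end{prop}

\begin{proof}
If $n'<n$ then $U^{n'}_\pm$ normalises $U^n_+$ and $U^n_-$. Two adjacent factors of different levels in \eqref{e:stokes} may therefore be exchanged, conjugating the one of higher level. This is an invertible change of variables. Use it to bring the relation to the form
\[
h\,(S^1_2S^2_4\cdots S^r_{2r})\,(S^1_1S^2_3\cdots S^r_{2r-1})\,v=1,
\]
where $v$ is the product of the remaining pairs $S^n_{2j}S^n_{2j-1}$. There are $n-1$ such pairs of level $n$. The two brackets parameterise $U_-$ and $U_+$, so the relation says exactly that $v\in U_+h^{-1}U_-$.

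Let $<'$ be the order obtained by reversing the sequence of $(n-1)$-classes inside each $n$-class. Pass from $<$ to $<'$ by a shortest sequence of exchanges. Each pair $k<l$ of level $n$ crosses once, giving an arrow $l\to k$, and no other pair crosses. The product of the corresponding factors $1+a_m$ parameterises $U^n_+$, since each of its blocks is one arrow plus products of arrows spanning shorter intervals. Returning to $<$ parameterises $U^n_-$ in the same way. Concatenate these diagrams over all the pairs occurring in $v$.
\end{proof}

From now on each colour is given by a wiring diagram. A representation of $\Ga$ is invertible if it is so in each colour.

A \emph{solution} of a representation of a wiring diagram is a sequence $f(0),\dots,f(N)\in V$ with $f(m)=(1+a_m)f(m-1)$. Call it a \emph{$k$-solution} if its components satisfy $f_{<k}(0)=0$ and $f_{>k}(N)=0$.

\begin{lem}\label{l:criterion}
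A representation is invertible with Gauss factor $g\in H$ if and only if, for all $k$ and all $u\in V_k$, there is a $k$-solution with $f_k(0)=u$ and $f_k(N)=g_ku$.
\end{lem}

\begin{proof}
Given \eqref{e:gauss}, take $f(0)=w_-^{-1}u$. Conversely, choose the solutions linearly in $u$. Their initial values are the block columns of some $w_-^{-1}\in U_-$. Their final values are the block columns of $w_+g$, for some $w_+\in U_+$.
\end{proof}

\subsection{Moduli spaces}

Let $\dim V=d$ with $\theta\cdot d=0$, and now let $H=\prod_I\GL(V_k)$. A representation on $V$ is \emph{semistable} if $\theta\cdot\dim S\le0$ for every subrepresentation $S$. It is \emph{stable} if it is nonzero and the inequality is strict for $S\ne0,V$. Since $\Rep^*(\Ga,V)$ is the nonvanishing locus of an invariant polynomial, these are the notions of geometric invariant theory \cite{King}. The variety $\cM(q,\theta,d)$ is the good quotient by $H$ of the semistable part of $\mu^{-1}(q)$. The form $\omega$ descends to the symplectic form of $\cM^{st}(q,\theta,d)$, as in \cite[\S6]{B15} and \cite{Ya}.

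\section{Linear algebra}\label{s:linalg}

In this section we fix a node $i$, and vector spaces may have infinite dimension.

\subsection{Cutting along a strand}

Consider first one colour containing $i$. A crossing $m$ is \emph{incoming} if $h(m)=i$; there the strand $t(m)$ passes from above $i$ to below it. A crossing is \emph{outgoing} if $t(m)=i$; there the strand $h(m)$ passes from below $i$ to above it. The arrows at $i$ assemble into two maps
\[
X:=\bigoplus_{m\text{ incoming}}V_{t(m)}\ \xrightarrow{\ x\ }\ V_i\ \xrightarrow{\ y\ }\ Y:=\bigoplus_{m\text{ outgoing}}V_{h(m)}.
\]
A map $X\to Y$ has a block from each incoming $m'$ to each outgoing $m$. Call the block \emph{forward} if $m'<m$ and \emph{backward} if $m'>m$. Write $Z=yx=Z_<+Z_>$, with $Z_<$ forward and $Z_>$ backward.

Given a solution $f$, define $b\in X$ and $e^\pm\in Y$ by
\[
b_m=f_{t(m)}(m)=f_{t(m)}(m-1),\qquad e^-_m=f_{h(m)}(m-1),\qquad e^+_m=f_{h(m)}(m).
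\]
The components of $f$ lying below $i$ are computed from $f_{<i}(0)$ and $b$ by running the recursion forwards. This uses only the crossings below $i$, and it determines $e^-$. The components lying above $i$ are computed from $f_{>i}(N)$ and $b$ by running the recursion backwards. This uses only the crossings above $i$, and it determines $e^+$. Along the strand $i$ we have $f_i(N)=f_i(0)+xb$.

Conversely, choose $f_{<i}(0)$, $f_{>i}(N)$, $b$ and one of $f_i(0),f_i(N)$ arbitrarily. These rules produce a sequence $f$ which obeys the recursion except perhaps at the outgoing crossings. It is a solution if and only if
\begin{equation}\label{e:match}
e^+-e^-=yf_i(0)+Z_<b,\quad\text{or equivalently}\quad e^+-e^-=yf_i(N)-Z_>b.
\end{equation}

Define $R,A:X\to Y$ by
\[
e^-=Rb\ \text{ when }f_{<i}(0)=0,\qquad e^+=Ab\ \text{ when }f_{>i}(N)=0.
\]
Then $R$ is forward, $A$ is backward, and neither involves the arrows at $i$. Put
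\begin{equation}\label{e:D}
D=A-R-Z_<.
\end{equation}

For the whole graph, take the direct sums of the spaces $X,Y$ and of the maps $A,R$ over the colours containing $i$. Order crossings of different colours by the order of the colours at $i$. Now $Z=yx$ also has blocks between different colours, and $D$ is again defined by \eqref{e:D}.

\begin{lem}\label{l:D}
If $V$ is invertible, then $D$ is invertible and $\mu_i=1+xD^{-1}y$.
\end{lem}

\begin{proof}
Suppose first that there is one colour, and let $T=\{l:l>i\}$. If $Db=0$, then by \eqref{e:match} $b$ comes from a solution with $f(0)\in V_T$ and $f_T(N)=0$. As $v_{TT}$ is invertible, $f=0$ and so $b=0$.

Given $e\in Y$, modify the recursion by adding $e_m$ to $f_{h(m)}(m)$ at each outgoing crossing, and run it from $f(0)=0$. Subtract a true solution with initial value in $V_T$, chosen so that the difference has $f_T(N)=0$. The resulting $b$ satisfies $Ab-Rb=Z_<b+e$. Hence $D$ is bijective. For an $i$-solution, \eqref{e:match} reads $Db=yf_i(0)$, and so $g_i=1+xD^{-1}y$.

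With colours $c_1<\dots<c_n$, the map $D$ is block triangular, and its diagonal blocks are the maps $D_j$ of the separate colours. So it is invertible. Suppose $Db=yu$, and put $u_j=u+x_1b_1+\dots+x_jb_j$, the indices referring to colours. Then $D_jb_j=y_ju_{j-1}$, so $u_j=g_{c_j,i}u_{j-1}$. Thus $u+xb=\mu_iu$.
\end{proof}

\subsection{Replacing the strand}

Within a colour, let $\nu_k(s)$ be the number of outgoing crossings $m\le s$ with $h(m)=k$. Thus $\nu_i=0$, and $\nu_k(N)$ is the number of edges of that colour joining $i$ and $k$. In a colour not containing $i$, every $\nu_k$ is zero.

Fix $\kappa\in\C^*$. Let $\La_X$ act on the summand $m$ of $X$ by $\kappa^{\nu_{t(m)}(m)}$, and let $\La_Y$ act on the summand $m$ of $Y$ by $\kappa^{\nu_{h(m)}(m)}$.

Let $V$ be invertible. Suppose given a vector space $V_i'$ and maps $x^\circ:X\to V_i'$ and $y^\circ:V_i'\to Y$ such that
\begin{equation}\label{e:key}
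D+y^\circ x^\circ=\kappa^{-1}(D+yx).
\end{equation}
Define a representation $V'$ in two steps. First replace $(V_i,x,y)$ by $(V'_i,x^\circ,y^\circ)$. Then multiply every arrow $m$ by
\begin{equation}\label{e:rescale}
\kappa^{\nu_{h(m)}(m)-\nu_{t(m)}(m)}.
\end{equation}
In particular $x'=x^\circ\La_X^{-1}$ and $y'=\La_Yy^\circ$. Primes will denote the objects attached to $V'$.

\begin{prop}\label{p:key}
The representation $V'$ is invertible, $D'=\La_YD\La_X^{-1}$, and
\[
\mu_i'=1+x^\circ D^{-1}y^\circ,\qquad \mu'_k=\kappa^{n_{ik}}\mu_k\quad(k\ne i).
\]
Moreover
\begin{equation}\label{e:eigen}
R'+Z'_<=\La_Y(R+Z_<)\La_X^{-1},\qquad
A'+Z'_>=\kappa^{-1}\La_Y(A+Z_>)\La_X^{-1}.
\end{equation}
\end{prop}

\begin{proof}
At crossings not involving $i$, the substitution
\begin{equation}\label{e:subst}
f'_l(s)=\kappa^{\nu_l(s)}f_l(s)
\end{equation}
turns the recursion of $V$ into that of $V'$. It sends $b$ to $\La_Xb$ and $e^+$ to $\La_Ye^+$. It sends $e^-$ to $\kappa^{-1}\La_Ye^-$, because $\nu_{h(m)}$ jumps by one at an outgoing crossing $m$. Therefore
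\[
A'=\La_YA\La_X^{-1},\qquad R'=\kappa^{-1}\La_YR\La_X^{-1}.
\]
With $Z^\circ=y^\circ x^\circ$, equation \eqref{e:key} reads
\[
Z^\circ=\kappa^{-1}(A-R+Z_>)-(A-R-Z_<).
\]
Its forward and backward parts are
\[
\kappa^{-1}R+Z^\circ_<=R+Z_<,\qquad A+Z^\circ_>=\kappa^{-1}(A+Z_>).
\]
Since $Z'=\La_YZ^\circ\La_X^{-1}$, this proves \eqref{e:eigen} and hence the formula for $D'$.

Colours not containing $i$ are unchanged. Fix a colour containing $i$, and restrict all the identities above to its diagonal block. We check the condition of Lemma \ref{l:criterion} for each strand $k$.

\emph{Case $k>i$.} A $k$-solution $f$ of $V$ has $f_{\le i}(0)=0$, so \eqref{e:match} reads $e^+=(R+Z_<)b$. Define a sequence $f'$ for $V'$ by the data $f'_{\le i}(0)=0$ and $b'=\La_Xb$, with $f'_{>i}(N)$ given by \eqref{e:subst}. All its components above $i$ are then given by \eqref{e:subst}. The condition for $f'$ to be a solution is $\La_Ye^+=(R'+Z'_<)b'$, and this holds by \eqref{e:eigen}. So $f'$ is a $k$-solution, with
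\begin{equation}\label{e:ends}
f'_k(0)=f_k(0),\qquad f'_k(N)=\kappa^{\nu_k(N)}f_k(N).
\end{equation}

\emph{Case $k<i$.} Now $f_{\ge i}(N)=0$, so \eqref{e:match} reads $e^-=(A+Z_>)b$. Define $f'$ by the data $f'_{\ge i}(N)=0$, $b'=\La_Xb$ and $f'_{<i}(0)=f_{<i}(0)$. Its components below $i$ are given by \eqref{e:subst}. The condition for a solution is $\kappa^{-1}\La_Ye^-=(A'+Z'_>)b'$, which holds by \eqref{e:eigen}. Again $f'$ is a $k$-solution satisfying \eqref{e:ends}.

\emph{Case $k=i$.} As $D'$ is invertible, $b'=D'^{-1}y'u$ gives an $i$-solution going from $u$ to $g_i'u$, where $g_i'=1+x'D'^{-1}y'$. Recall that $1+PQ$ is invertible if and only if $1+QP$ is. Since $g_i$ is invertible, so is $D+Z$. Hence so is $D'+Z'=\kappa^{-1}\La_Y(D+Z)\La_X^{-1}$, and hence so is $g'_i$.

Thus $V'$ is invertible, and $g'_k=\kappa^{\nu_k(N)}g_k$ for $k\ne i$. Multiplying over the colours gives $\mu'_k$, and Lemma \ref{l:D} gives $\mu'_i$.
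\end{proof}

\subsection{Reflection functors}

We can now follow the usual pattern of reflection functors \cite{CBH,CBS,BK}. Let $V$ be invertible with $\mu_i=\kappa$. Put
\[
z=D^{-1}y:V_i\to X,\qquad \pi=\kappa^{-1}(1+zx)-1\in\End(X).
\]
Lemma \ref{l:D} gives $xz=\kappa-1$, whence $x\pi=0$ and $\pi z=0$. So there are two natural factorisations $\pi=z^\circ x^\circ$ through a space $V'_i$:
\begin{itemize}
\item[$(+)$] $V'_i=\ker x$, with $x^\circ=\pi$ and $z^\circ$ the inclusion;
\item[$(-)$] $V'_i=\coker z$, with $x^\circ$ the projection and $z^\circ$ induced by $\pi$.
\end{itemize}
In both cases $y^\circ=Dz^\circ$ satisfies \eqref{e:key}, and $x^\circ z^\circ=\kappa^{-1}-1$. We obtain invertible representations $F_i^\pm V$ with
\begin{equation}\label{e:newmu}
\mu'_i=\kappa^{-1},\qquad\mu'_k=\kappa^{n_{ik}}\mu_k\quad(k\ne i).
\end{equation}
In particular $\mu=q$ implies $\mu'=s_iq$. Both constructions are $\C$-linear functors. They leave the vector spaces, and the components of morphisms, unchanged at every node other than $i$.

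\begin{lem}\label{l:functors}
\textup{1)} $F_i^+$ is left exact, and preserves short exact sequences whose terms have $x$ surjective. $F_i^-$ preserves short exact sequences whose terms have $y$ injective.

\textup{2)} $F_i^+$ is an equivalence from the representations with $\mu_i=\kappa$ and $x$ surjective to those with $\mu_i=\kappa^{-1}$ and $y$ injective. Its inverse is $F_i^-$. This equivalence acts by $s_i$ on finite dimension vectors.

\textup{3)} If $\kappa\ne1$, then $x$ is surjective, $y$ is injective and $F_i^+\cong F_i^-$.
\end{lem}

\begin{proof}
Part 1) is the snake lemma.

For 2), when a second functor is applied with parameter $\kappa^{-1}$, the rescalings \eqref{e:rescale} cancel. After conjugation by $\La_X$, the map to be factorised the second time is $\kappa(1+z^\circ x^\circ)-1=zx$. The composite $F_i^-F_i^+$ factorises it through $X/\ker x$, which $x$ identifies with $V_i$ if $x$ is surjective. The composite $F_i^+F_i^-$ factorises it through $\im z$, which $z$ identifies with $V_i$ if $y$ is injective. Either way we recover $x$ and $z$, and so $y$. Also $\dim V'_i=\dim X-d_i=(s_id)_i$.

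For 3), the equation $xz=\kappa-1\ne0$ gives the first two claims, and $X=\im z\oplus\ker x$. Then $\pi$ induces an isomorphism $\coker z\to\ker x$, compatible with $x^\circ$ and $z^\circ$.
\end{proof}

The \emph{fission algebra} $\cF^q$ of \cite[\S12]{B15} is obtained from the path algebra by adjoining the blocks of $w_\pm$ and $g$ for each colour, and imposing \eqref{e:gauss} and $\mu=q$. Its modules are the invertible representations with $\mu=q$. Lemma \ref{l:functors} therefore gives:

\begin{cor}\label{c:morita}
If $q_i\ne1$, then $\cF^q$ and $\cF^{s_iq}$ are Morita equivalent.
\end{cor}

\section{Reflection isomorphisms}\label{s:refl}

It will be useful to impose the moment map equations only on a subset $J\subset I$. Let $\cC_J(q,\theta)$ be the category of finite-dimensional invertible representations such that:
\begin{itemize}
\item $\mu_k=q_k$ for all $k\in J$;
\item $\theta\cdot\dim S\le0$ for each subrepresentation $S$ supported on $J$;
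\item $\theta\cdot\dim P\ge0$ for each quotient $P$ supported on $J$.
\end{itemize}
For $J=I$ this is the abelian category of semistable $\cF^q$-modules. Its simple objects are the stable modules.

Let $i\in J$, with $\eps_i$ not singular. On $\cC_J(q,\theta)$ define
\[
\Phi_i=F_i^+\ \text{ if }\theta_i\le0,\qquad\Phi_i=F_i^-\ \text{ if }\theta_i>0.
\]
The following argument is adapted from the additive and classical cases \cite{Ma,Na,Ya}.

\begin{prop}\label{p:stability}
$\Phi_i$ is an equivalence $\cC_J(q,\theta)\to\cC_J(s_iq,s_i\theta)$, with inverse $\Phi_i$. It preserves short exact sequences and acts by $s_i$ on dimension vectors.
\end{prop}

\begin{proof}
The space $\coker x$ is a quotient, and $\ker y$ a subrepresentation, supported at $i$. So on $\cC_J$ the map $x$ is surjective if $\theta_i<0$, and $y$ is injective if $\theta_i>0$. If $\theta_i=0$ then $q_i\ne1$ and both hold. By symmetry assume $\theta_i\le0$, and put $\theta'=s_i\theta$, so that $\theta'_i=-\theta_i$.

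Let $V$ be finite-dimensional and invertible, with $\mu_k=q_k$ on $J$ and $x$ surjective, and let $V'=F_i^+V$. By Lemma \ref{l:functors} it is enough to show that $V$ satisfies the inequalities for $\theta$ if and only if $V'$ satisfies those for $\theta'$. We use two observations. First, $\theta\cdot\dim V=\theta'\cdot\dim V'$. Second, a subrepresentation or quotient being supported on $J$ does not depend on its component at $i$.

Given $S'\subset V'$, let $S$ be the image of $F_i^-S'\to F_i^-V'=V$. It agrees with $S'$ away from $i$. As $y$ is injective on $S'$, we have $\dim S=s_i\dim S'-n\eps_i$ with $n\ge0$. Hence
\[
\theta'\cdot\dim S'\le\theta\cdot\dim S,\qquad
\theta'\cdot\dim(V'/S')\ge\theta\cdot\dim(V/S).
\]
So the inequalities for $V$ imply those for $V'$.

Conversely, given $S\subset V$, let $S'$ be the kernel of $V'\to F_i^+(V/S)$. It agrees with $S$ away from $i$. As $x$ is surjective on $V/S$, we have $\dim(V'/S')=s_i\dim(V/S)-n\eps_i$ with $n\ge0$. Since $\theta_i'\ge0$,
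\[
\theta\cdot\dim(V/S)\ge\theta'\cdot\dim(V'/S'),\qquad
\theta\cdot\dim S\le\theta'\cdot\dim S'.
\]
So the inequalities for $V'$ imply those for $V$.
\end{proof}

All of this works in families. A family over a commutative $\C$-algebra $B$ is a representation on finitely generated projective $B$-modules, with $B$-linear arrows. Section \ref{s:linalg} applies to it, and every map constructed there is $B$-linear. If $x$ is surjective on each fibre then it splits, so $\ker x$ is projective and commutes with base change. The same holds for $\coker z$ if $y$ is injective on each fibre.

Taking $J=I$, we see that $\Phi_i$ is an isomorphism between the quotient stacks of semistable representations. Good quotients are categorical quotients, so it induces an isomorphism
\[
\cM(q,\theta,d)\cong\cM(s_iq,s_i\theta,s_id),
\]
even as schemes. An equivalence of abelian categories preserves simple objects, so the stable loci correspond. This proves Theorem \ref{t:refl} apart from the symplectic statement.

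\section{The two-form}\label{s:form}

We now express $\omega$ as the second-order term of the moment map in two anticommuting directions. This is a version of Goldman's description of symplectic forms as cup products \cite{Go}.

Let $E$ be the exterior algebra on two generators $\psi_1,\psi_2$, regarded as an ordinary associative algebra. For an invertible matrix $F=F_0+F_1\psi_1+F_2\psi_2+F_{12}\psi_1\psi_2$ over $E$, put
\[
\tau(F)=\Tr(F_0^{-1}F_{12}).
\]
This vanishes on block unitriangular matrices, and is unchanged when $F$ is multiplied by a nonzero complex number. Expanding a product gives
\begin{equation}\label{e:tau}
\tau(FG)=\tau(F)+\tau(G)+\Tr\bigl(F_0^{-1}(F_1G_2-F_2G_1)G_0^{-1}\bigr).
\end{equation}
In particular $\tau(F^{-1})=-\tau(F)$.

Let $\rho\in\Rep^*(\Ga,V)$, and let $\xi,\eta,\zeta$ be tangent vectors at $\rho$, that is, collections of arrows. Then
\[
\tilde\rho=\rho+\xi\psi_1+\eta\psi_2+\zeta\psi_1\psi_2
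\]
is a representation on the right $E$-module $V\otimes E$. It is invertible, since it is invertible modulo a nilpotent ideal.

\begin{lem}\label{l:tau}
For every $\zeta$ we have $\ \omega_\rho(\xi,\eta)=-\frac12\sum_{k\in I}\tau\bigl(\mu_k(\tilde\rho)\bigr)$.
\end{lem}

\begin{proof}
By Proposition \ref{p:wiring}, in each colour $\tilde\rho$ gives matrices $h$ and $S^n_j$ over $E$ satisfying \eqref{e:stokes}. Their coefficients of $\psi_1$ and $\psi_2$ are the derivatives of the corresponding functions along $\xi$ and $\eta$. For products of such matrices, the last term of \eqref{e:tau} is therefore $(F|G)(\xi,\eta)$. Applying $\tau$ to \eqref{e:stokes} gives
\[
0=\tau(h)+(h|S^1_2|\cdots|S^r_1)(\xi,\eta).
\]
So the form \eqref{e:omega} of the colour $c$ takes the value $\frac12\tau(h)=-\frac12\tau(g_c)$. By \eqref{e:tau} again, adding the fusion terms turns $\sum_c\tau(g_c)$ into $\sum_k\tau(\mu_k)$.
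\end{proof}

We also need a standard consequence of the quasi-Hamiltonian axioms.

\begin{lem}\label{l:submersion}
Suppose $\mu_k(\rho)$ is scalar for each $k\in J$. If $\lambda\in\bigoplus_J\End(V_k)$ satisfies $\Tr(\lambda\mu^{-1}d\mu)=0$ at $\rho$, then $\lambda$ commutes with all the arrows of $\rho$.
\end{lem}

\begin{proof}
By the moment map axiom, the fundamental vector of $\lambda$ at $\rho$ lies in $\ker\omega$. By equivariance it lies in $\ker d\mu$. The nondegeneracy axiom says that these kernels meet in zero.
\end{proof}

Let $\mathcal Z\subset\Rep^*(\Ga,V)$ be the locus where $\mu_i=\kappa$ and $x$ is surjective. There $\lambda x=0$ forces $\lambda=0$ for $\lambda\in\End(V_i)$. So $\mu_i$ is a submersion along $\mathcal Z$, and $\mathcal Z$ is smooth. On an open subset of $\mathcal Z$, choose a basis of the vector bundle $\ker x$. Then $F_i^+$ defines a morphism $\varphi$ from this subset to $\Rep^*(\Ga,V')$, where $\dim V'=s_id$.

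\begin{prop}\label{p:symplectic}
$\varphi^*\omega'=\omega|_{\mathcal Z}$.
\end{prop}

\begin{proof}
Let $\xi,\eta$ be tangent to $\mathcal Z$ at $\rho$. The vector $\zeta$ contributes $d\mu_i(\zeta)\psi_1\psi_2$ to $\mu_i(\tilde\rho)$. Since $d\mu_i$ is surjective, we can choose $\zeta$ so that $\mu_i(\tilde\rho)=\kappa$ exactly.

Apply $F_i^+$ to $\tilde\rho$. By functoriality the result consists of right $E$-modules and $E$-linear maps. The kernel of $\tilde x$ is a direct summand of a free module over the local ring $E$, so it is free. The ring $E/(\psi_1\psi_2)$ is commutative, and over it $\tilde\rho$ is a point of $\mathcal Z$. Over this ring the kernel thus has a chosen basis. Lift that basis to $E$. Then
\[
F_i^+\tilde\rho=\varphi(\rho)+d\varphi(\xi)\psi_1+d\varphi(\eta)\psi_2+\zeta'\psi_1\psi_2
\]
for some $\zeta'$. By \eqref{e:newmu}, $\tau(\mu'_k)=\tau(\mu_k)$ for $k\ne i$, and both are zero for $k=i$. Now apply Lemma \ref{l:tau} on both sides.
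\end{proof}

Each map $\Phi_i$, or its inverse, is induced by $F_i^+$. This completes the proof of Theorem \ref{t:refl}.

\section{Weyl group actions}\label{s:weyl}

Given a word $k_1,\dots,k_n$ in the nodes, put $\beta_j=s_{k_1}\cdots s_{k_{j-1}}\eps_{k_j}$. If we reflect successively at these nodes, the parameters at the node used in step $j$ are $q^{\beta_j}$ and $\theta\cdot\beta_j$. So the composite $\Phi_{k_n}\cdots\Phi_{k_1}$ is defined exactly when no $\beta_j$ is singular. We then call the word \emph{admissible}.

\begin{thm}\label{t:relations}
Let $k_1,\dots,k_n\in J$ be an admissible word with $s_{k_n}\cdots s_{k_1}=1$. Then $\Phi=\Phi_{k_n}\cdots\Phi_{k_1}$ is naturally isomorphic to the identity on $\cC_J(q,\theta)$. The same holds in families.
\end{thm}

\begin{proof}
We attach a framing large enough to record every arrow. The reflections will act on this record by scalars.

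\emph{1) The framed graph.} For each $k\in J$ add a node $k^+$, joined to $k$ by one edge of a new colour, with $k$ as the upper strand. Place this colour last at $k$. Its two arrows, in order, are
\[
\iota_k:V_k\to V_{k^+},\qquad\sigma_k:V_{k^+}\to V_k,
\]
and its Gauss factor at $k$ is $1+\sigma_k\iota_k$. Call the new coloured graph $\Ga^+$, and let $\cC_J^+$ be its category $\cC_J(q,\theta)$; parameters at the new nodes play no role. We regard $\cC_J$ as the subcategory of $\cC^+_J$ where all the $V_{k^+}$ vanish. The functors for $\Ga^+$ restrict to those for $\Ga$.

The Weyl group of a graph is the Coxeter group of that graph \cite[Proposition 3.13]{Kac}. So our word is also trivial in the Weyl group of $\Ga^+$, and $\Phi$ preserves dimension vectors on $\cC_J^+$. By induction on $n$,
\[
s_{k_1}\cdots s_{k_n}\eps_{k^+}=\eps_{k^+}+\sum_{j:\,k_j=k}\beta_j.
\]
The sum on the right is therefore zero, and
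\begin{equation}\label{e:product}
\prod_{j:\,k_j=k}q^{\beta_j}=1\qquad\text{for each }k\in J.
\end{equation}

\emph{2) Invariants.} For $k\in I\setminus J$ put $\iota_k=\sigma_k=\mathrm{id}_{V_k}$. Consider the maps
\begin{equation}\label{e:record}
\iota_{h(m)}\,a_m\,\sigma_{t(m)}\quad(m\text{ a crossing of }\Ga),\qquad
1+\iota_k\sigma_k\quad(k\in J).
\end{equation}
They go between vector spaces at nodes outside $J$, which the functors do not change. We claim that $F_i^\pm$, with parameter $\kappa$, multiplies each of them by $\kappa^e$, where the integer $e$ depends only on $i$ and on which map in the list it is.

Arrows not incident to $i$ are just rescaled by \eqref{e:rescale}. If $h(m)=i$, then $\iota_ia_m$ is a block of $Z$ between two different colours. The maps $A$ and $R$ vanish in such a block, so \eqref{e:eigen} rescales $\iota_ia_m$ by a fixed power of $\kappa$. The same applies to $a_m\sigma_i$ if $t(m)=i$. Finally, $1+\iota_i\sigma_i$ is a block of $A+Z_>$, so \eqref{e:eigen} applies to it too. This proves the claim.

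By \eqref{e:product}, $\Phi$ preserves all the maps \eqref{e:record}.

\emph{3) Fully framed representations.} For $V\in\cC_J$, define $V^+$ by adding
\[
V_{k^+}=V_k\oplus V_k,\qquad\iota_k(u)=(u,0),\qquad\sigma_k(u,u')=u'\qquad(k\in J).
\]
Since $\sigma_k\iota_k=0$, it is invertible and has the same moment maps on $J$. It has no nonzero subrepresentation or quotient supported on $J$. So $V^+\in\cC_J^+$.

Let $\hat V=\Phi(V^+)$. By step 2, the map $\hat\iota_k\hat\sigma_k=\iota_k\sigma_k$ has rank $\dim V_k$, and this equals $\dim\hat V_k$ by step 1. Hence $\hat\sigma_k$ is surjective, and $\hat\iota_k$ is injective with the same image as $\iota_k$. So there is a unique isomorphism $\phi_k:V_k\to\hat V_k$ with $\iota_k=\hat\iota_k\phi_k$, and it satisfies $\hat\sigma_k=\phi_k\sigma_k$. Take $\phi$ to be the identity outside $J$. Step 2 now gives
\[
\hat\iota_{h(m)}\bigl(\hat a_m\phi_{t(m)}-\phi_{h(m)}a_m\bigr)\sigma_{t(m)}=0,
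\]
so the bracket vanishes. Thus $\phi:V^+\to\Phi(V^+)$ is an isomorphism of representations. Since the $\hat\iota_k$ are injective, a morphism into $\Phi(V^+)$ is determined by its components outside $J$. In particular $\phi$ is natural in $V$.

\emph{4) Removing the framing.} Let $\partial$ be the endomorphism of $V^+$ equal to $\iota_k\sigma_k$ on each $V_{k^+}$ and to zero elsewhere. Then $\partial^2=0$, and there are exact sequences
\[
0\to\ker\partial\to V^+\to\im\partial\to0,\qquad
0\to\im\partial\to\ker\partial\to V\to0.
\]
All their terms lie in $\cC_J^+$. Indeed $\im\partial$ vanishes on $J$, so a subrepresentation or quotient of $\ker\partial$ supported on $J$ is also one of $V$. By Proposition \ref{p:stability},
\[
\Phi(V)\cong\ker\Phi(\partial)/\im\Phi(\partial).
\]
The morphisms $\Phi(\partial)\phi$ and $\phi\partial$ agree outside $J$, so they are equal. Hence $\phi$ induces a natural isomorphism $V\cong\Phi(V)$.

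In a family, the rank argument of step 3 applies on each fibre. It shows that $\hat\sigma_k$ is a split surjection and $\hat\iota_k$ a split injection. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:action}]
Let $w=s_{k_n}\cdots s_{k_1}$. A positive root $\alpha$ with $w\alpha<0$ turns negative at some step $j$, and then $\alpha=\beta_j$. If the word is reduced, every $\beta_j$ is such a root. So $w$ is admissible if and only if it has an admissible word, and in that case all its reduced words are admissible.

Define $\Phi_w$ using any admissible word. Given two such words, the first followed by the reverse of the second is an admissible word for the identity. By Theorem \ref{t:relations} and Proposition \ref{p:stability}, the two words give isomorphic functors on families. They therefore give the same morphism of varieties. Concatenating words proves the composition law, and each $\Phi_w$ is symplectic by Theorem \ref{t:refl}.
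\end{proof}

\begin{rmk}
Sections \ref{s:linalg}, \ref{s:refl} and \ref{s:weyl} use only the wiring diagrams. So the isomorphisms of varieties exist, and obey the same relations, when each colour is an arbitrary positive pure braid.
\end{rmk}

\section{Singular parameters}\label{s:singular}

\begin{proof}[Proof of Theorem \ref{t:singular}]
1) If $\eps_i$ is singular, then $s_i$ fixes $q$ and $\theta$. Suppose both stable loci are nonempty. Then neither $d$ nor $s_id$ is $\eps_i$, since the other would be $-\eps_i$. A stable $V$ of dimension $d$ then has no one-dimensional subrepresentation or quotient supported at $i$, because $\theta_i=0$. So $x$ is surjective and $z$ is injective. But $xz=q_i-1=0$, and hence $2d_i\le\dim X$. This says that $(d,\eps_i)\le0$. The same argument for $s_id$ gives $(d,\eps_i)\ge0$. Therefore $s_id=d$.

2) By definition, $\cM(d)$ is the reduced affine quotient by $H$ of $\{(\rho,q):\mu(\rho)=q\}$. The invariants of quiver representations are generated by traces along oriented cycles \cite{LBP}. So the coordinate ring of $\cM(s_id)$ is generated by such traces, the $q_k^{\pm1}$, and the $(\det g_{c,k})^{\pm1}$. We may omit $\det g_{c,i}$, as $\det g_c=1$ by \eqref{e:gauss}.

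Every cycle of positive length can be based at a node other than $i$. It is then a product of blocks of $Z'$ and of arrows not incident to $i$. By \eqref{e:key} and \eqref{e:rescale}, these are polynomials in $q_i^{\pm1}$ and the arrows of $V$. For $k\ne i$, the factor $g_{c,k}$ is just multiplied by a power of $q_i$. So each generator pulls back under $\Phi_i$ to the restriction of a regular function on $\cM(d)$.

The set of parameters with no singular roots is $W$-invariant. Hence $\Phi_i$ extends to a morphism $\cM^\flat(d)\to\cM^\flat(s_id)$. The relations of $W$ hold on a dense subset by Theorem \ref{t:action}, and so they hold everywhere.

Finally, let $\rho$ be stable with $\mu(\rho)=q$. Its only endomorphisms are scalars. By Lemma \ref{l:submersion}, $\mu$ is a submersion at $\rho$ to the subgroup $\{\prod\det h_k=1\}$ of $H$. So $\rho$ deforms to every nearby parameter in $\{q:q^d=1\}$. If $(d,d)\le0$, no real root $\alpha$ is proportional to $d$. The countably many equations $q^\alpha=1$ then cut out nowhere dense subsets of $\{q^d=1\}$. By Baire's theorem, $\rho$ is a limit of points whose parameters have no singular roots.
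\end{proof}

For an instance of 1), take $n=3$, $q=(1,1)$ and $\theta=0$ in \S\ref{s:example}. Setting $a_2=a_3=1$ and the other arrows to zero gives a stable point with $d=(1,1)$. So there is no stable point of dimension $s_id=(2,1)$, and the hypothesis of Theorem \ref{t:refl} cannot be dropped.

At the level of functors, the braid relations need no hypothesis on the parameters. For additive preprojective algebras, compare \cite{BK}.

\begin{prop}\label{p:braid}
Let $q$ be arbitrary and let $w=s_{k_n}\cdots s_{k_1}$ be reduced. Up to natural isomorphism, the functor $F^+_{k_n}\cdots F^+_{k_1}$ from finite-dimensional $\cF^q$-modules to $\cF^{wq}$-modules depends only on $w$.
\end{prop}

\begin{proof}
Take $J=I$ and $\theta_k=-1$ for all $k\in I$. For a reduced word every $\beta_j$ is positive, so $\theta\cdot\beta_j<0$. The word is then admissible, and each of its steps is a functor $F^+$. Apply Theorem \ref{t:relations} to the coloured graph $\Ga^+$ and the subset $I$ of its nodes. It shows that two reduced words for $w$ give isomorphic functors on $\cC_I^+$.

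For any finite-dimensional $\cF^q$-module $V$, form $V^+$ and $\partial$ as in \S\ref{s:weyl}. Then $V$ is naturally the kernel of
\[
V^+/\im\partial\longrightarrow\im\partial.
\]
Neither term has a nonzero quotient supported on $I$, and the condition on subrepresentations is automatic for this $\theta$. So both terms lie in $\cC_I^+$. The result follows because the functors $F^+_k$ are left exact.
\end{proof}

\end{document}
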